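\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Optimal Purification of Many Qubits by Linear Optics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that linear optics can purify a large number of polarization qubits at the quantum limit. From $N$ depolarized photons with Bloch vectors of length $\xi$, a passive network assisted by laser light, homodyne detection and feed-forward delivers $\mu N$ purified photons without postselection. For every rate $\mu\le\xi^{2}$, both the error per photon and the joint fidelity are asymptotically the best allowed by quantum mechanics. No ancillary single photons, photon counters or nonlinear media are used. The error per photon remains optimal for qudits, for unequal noise and under unheralded loss.
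\end{abstract}
\maketitle

A photon that carries a qubit over a long distance arrives in a mixed state. If the sender can supply several copies, the receiver may trade their number for their {\em purity}, with no need for an encoding or for shared entanglement. Cirac, Ekert and Macchiavello found the best way of doing so \cite{Cirac99}, and Keyl and Werner determined how the fidelity of $M$ outputs depends on the rate $M/N$ at which they are drawn from $N$ inputs \cite{Keyl01}. The theory now covers arbitrary dimensions and spectra \cite{Li24,Li26,Scharnhorst26}. The optimal procedures rest on the Schur transform or on long sequences of nondestructive swap tests \cite{Brahmachari25,Kazi26}. For photons, such operations call for strong nonlinearities or a large supply of ancillary single photons \cite{KLM}.

Ricci {\it et al.} avoided this difficulty for $N=2$. They symmetrized two photons at a beam splitter and obtained, conditionally, two optimally purified qubits in one spatial mode \cite{Ricci04}. The chain of beam splitters which they suggested for larger $N$ succeeds with probability at most $N!/N^{N}$. Iterating the two-qubit step yields one output with error of order $1/N$, but not with the optimal coefficient \cite{Childs25}. Distillation in Fourier interferometers heralds one photon with an $N$-fold smaller error, in the limit of weak noise \cite{Saied24,Somhorst24}. To our knowledge, no linear optical scheme without ancillary photons has been shown to reach the optimal fidelity at a nonzero rate.

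The present work gives such a scheme. We measure the field in one polarization mode of each photon, add the orthogonal modes with weights set by the outcomes, and replace the measured light by a laser pulse. The first step is the dual-rail to single-rail conversion of Ralph, Lund and Wiseman \cite{Ralph05}, and the second is borrowed from the purification of coherent states \cite{Andersen05}. We are also guided by the result that, after a rough estimate of the state, qubit purification reduces to a problem about one displaced thermal mode \cite{Bowles11}. What we add is that these simple optical operations prepare such a mode with no loss of signal-to-noise ratio, and so attain the quantum limit.

The task is the following. Each of $N$ photons has the internal state $\rho=\sum_{k=1}^{d}p_{k}\ket{\phi_{k}}\bra{\phi_{k}}$, with $p_{1}>p_{2}\ge\dots\ge p_{d}$. Neither the eigenvalues nor the eigenvectors are known, and the target is $\ket{\phi}=\ket{\phi_{1}}$. We write
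\begin{equation}
\Delta_{k}=p_{1}-p_{k},\qquad \Delta=\Delta_{2},\qquad
C=\sum_{k\ge2}\frac{p_{k}}{\Delta_{k}^{2}} .
\end{equation}
For a depolarized qubit, $\rho=\xi\ket{\phi}\bra{\phi}+\frac12(1-\xi)\mathbb{I}$, one has $\Delta=\xi$ and $C=(1-\xi)/(2\xi^{2})$. As in Ref.~\cite{Ricci04}, the output photons share one spatial mode. Let $K$ be their number, and $K_{w}$ the number of ``wrong'' photons, those orthogonal to $\ket{\phi}$. If $M$ outputs are requested, we define
\begin{equation}
F_{\rm all}=\Pr[K\ge M,\ K_{w}=0],\qquad
F_{\rm one}=\mathbb{E}\big[\mathbf{1}_{K\ge M}\,(1-K_{w}/K)\big].
\end{equation}
A pulse with too few photons thus counts as a complete failure. Tracing out surplus photons, and supplying a fixed state upon failure, gives an ordinary $N\to M$ channel whose joint and single-copy fidelities are at least $F_{\rm all}$ and $F_{\rm one}$. Every bound on such channels therefore applies to these two quantities.

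The scheme has two versions. The first uses adaptive homodyne detection, and for it we set $\kappa=1$. The second uses plain heterodyne detection, and for it we set $\kappa=1+p_{1}$. With $x_{+}=\max(x,0)$, our main result reads as follows.

{\it Fix the spectrum of $\rho$, let $N\to\infty$ with $M/N\to\mu\in(0,\infty)$, and put}
\begin{equation}
\bar n_{k}=\frac{\mu p_{k}}{\Delta_{k}^{2}}
+\Big(\frac{\kappa\mu}{\Delta_{k}^{2}}-1\Big)_{+}.
\label{nbar}
\end{equation}
{\it Then, uniformly in the eigenvectors of $\rho$, the scheme achieves}
\begin{equation}
\lim F_{\rm all}=\prod_{k\ge2}\frac{1}{1+\bar n_{k}},\qquad
\limsup N(1-F_{\rm one})\le\frac1\mu\sum_{k\ge2}\bar n_{k}.
\label{main}
\end{equation}
{\it If $\kappa\mu<\Delta^{2}$, then moreover}
\begin{equation}
1-F_{\rm one}=\frac{C}{N}+O(N^{-4/3}).
\label{rate}
\end{equation}

For qubits, Keyl and Werner \cite{Keyl01} proved that the best worst-case joint fidelity of any channel tends to
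\begin{equation}
\Phi(\mu)=\frac{2\xi^{2}}{2\xi^{2}+\mu(1-\xi)}\quad(\mu\le\xi),\qquad
\Phi(\mu)=\frac{2\xi^{2}}{\mu(1+\xi)}\quad(\mu\ge\xi).
\label{KW}
\end{equation}
Equation (\ref{main}) gives exactly $\Phi(\mu)$ for all $\mu\le\xi^{2}/\kappa$. With adaptive homodyning, every joint fidelity between $2/(3-\xi)$ and $1$ is therefore reached at the highest possible rate. For qudits with $\kappa\mu\le\Delta^{2}$, Eq.~(\ref{main}) reproduces the joint fidelity $\prod_{k\ge2}\Delta_{k}^{2}/(\Delta_{k}^{2}+\mu p_{k})$ of the Schur-transform protocol of Li {\it et al.} \cite{Li26}.

The coefficient $C$ is also optimal \cite{Cirac99,Li24}. We recall a short proof, following Marvian's argument for coherence distillation \cite{Marvian20,Kazi26}, because we shall need it for unequal inputs. Let $\Lambda$ be a channel with one output. Averaging over unitaries does not lower its worst-case fidelity $F$, so we take it covariant. Put $\Omega=\rho^{\otimes N}$, $\sigma=\Lambda(\Omega)$ and $\sigma_{k}=\bra{\phi_{k}}\sigma\ket{\phi_{k}}$. For $k\ge2$ with $p_{k}>0$, let $X=\ket{\phi_{k}}\bra{\phi}$ and let $X_{j}$ act on photon $j$. Then $[\sum_{j}X_{j},\Omega]=\Omega L$ with $L=(\Delta_{k}/p_{k})\sum_{j}X_{j}$, and covariance gives $\Lambda(\Omega L)=[X,\sigma]$. With $Y=\Lambda^{\dagger}(X)$, the Cauchy--Schwarz inequality and $YY^{\dagger}\le\Lambda^{\dagger}(XX^{\dagger})$ yield
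\begin{equation}
(F-\sigma_{k})^{2}=|\Tr Y^{\dagger}\Omega L|^{2}
\le\sigma_{k}\Tr L^{\dagger}\Omega L
=\sigma_{k}\,N\Delta_{k}^{2}/p_{k}.
\label{CS}
\end{equation}
For $F\ge\frac12$ we have $(F-\sigma_{k})^{2}\ge(2F-1)^{2}\ge1-4(1-F)$. Summing the resulting bounds on $\sigma_{k}$ gives
\begin{equation}
1-F\ge\frac{C}{N+4C},
\label{lower}
\end{equation}
which holds trivially for $F<\frac12$ as well. For comparison, a device that measures the qubits and prepares new ones has an asymptotic error of at least $(1+\xi)/(2N\xi^{2})$ \cite{Keyl01}. This exceeds (\ref{rate}) by the factor $(1+\xi)/(1-\xi)$.

We now describe the optical implementation. It begins with a rough alignment. We heterodyne all $d$ modes of the first $n_{0}=\lceil N^{2/3}\rceil$ photons. Each gives a vector $\alpha\in\mathbb{C}^{d}$ with density $\pi^{-d}e^{-\|\alpha\|^{2}}\alpha^{\dagger}\rho\alpha$, so the sample mean $\hat\rho$ of $\alpha\alpha^{\dagger}-\mathbb{I}$ is an unbiased estimate of $\rho$. Its summands are independent and have finite moments of every order. Hence the operator-norm error $\varepsilon=\|\hat\rho-\rho\|$ obeys
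\begin{equation}
\mathbb{E}\,\varepsilon^{r}=O(n_{0}^{-r/2})=O(N^{-r/3}),\qquad r=1,2,\dots
\label{eps}
\end{equation}
Let $\ket{1},\dots,\ket{d}$ be eigenvectors of $\hat\rho$, with eigenvalues $\hat p_{1}\ge\dots\ge\hat p_{d}$, and let $\hat\Delta_{k}=\hat p_{1}-\hat p_{k}$. Each of the other $n=N-n_{0}$ photons is split into these $d$ components. For polarization this takes waveplates and a polarizing beam splitter. We call $a_{kj}$ the mode that carries component $k$ of photon $j$.

Next we measure the bright mode $a_{1j}$ of every photon. On states with at most one photon, both of our detectors are described by a complex outcome $\beta$, a probability measure $\nu$ and the measurement operator
\begin{equation}
\bra{0}+\beta^{*}\bra{1},\qquad\text{with}\quad
\int\beta\,d\nu=0,\quad\int|\beta|^{2}d\nu=1,
\label{dyne}
\end{equation}
where the bras denote photon numbers. For heterodyne detection $d\nu=\pi^{-1}e^{-|\beta|^{2}}d^{2}\beta$. For Wiseman's adaptive homodyne measurement, $\nu$ is uniform on the unit circle \cite{Wiseman95,Ralph05}. All outcomes $\beta_{j}$ are accepted.

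For each $k\ge2$, phase shifters and $n-1$ beam splitters then form the mode $B^{-1/2}\sum_{j}\beta_{j}^{*}a_{kj}$, where $B=\sum_{j}|\beta_{j}|^{2}$. The other ports are discarded. In the homodyne version $|\beta_{j}|=1$, so these beam splitters are fixed and only phases are fed forward. The intensity of the combined mode is multiplied by
\begin{equation}
T_{k}=\frac{\bar M B}{n^{2}\hat\Delta_{k}^{2}},\qquad \bar M=M+M^{2/3}.
\label{gain}
\end{equation}
If $T_{k}\le1$, this takes one more beam splitter. If $T_{k}>1$, we use a quantum-limited phase-insensitive amplifier, which can itself be built from linear optics, homodyne detectors and a feed-forward displacement \cite{Josse06}. The resulting mode is
\begin{equation}
c_{k}=\frac{\sqrt{\bar M}}{n\hat\Delta_{k}}\sum_{j}\beta_{j}^{*}a_{kj}
+\sqrt{(1-T_{k})_{+}}\;v_{k}+\sqrt{(T_{k}-1)_{+}}\;v_{k}^{\dagger},
\label{out}
\end{equation}
with $v_{k}$ in the vacuum. Finally, a mode $c_{1}$ is prepared in the coherent state of amplitude $\sqrt{\bar M}$, using the laser that feeds the local oscillators. The modes $c_{1},\dots,c_{d}$ are recombined into one beam, as its components along $\ket{1},\dots,\ket{d}$. Since $K\ge c_{1}^{\dagger}c_{1}$, the Poisson tail bound gives
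\begin{equation}
\Pr[K<M]\le e^{-(\bar M-M)^{2}/2\bar M}\le e^{-M^{1/3}/4}.
\label{poisson}
\end{equation}

To analyze the scheme we may restrict all averages to the event $\varepsilon\le\Delta/4$. By (\ref{eps}) its complement has probability $O(N^{-2})$, and we count it as a failure. Constants in $O(\cdot)$ may depend on the spectrum and on $\mu$. Angular brackets denote the average over the outcomes $\beta_{j}$ and the conditional quantum state, at fixed $\hat\rho$. Separating $\ket{1}$ from its orthogonal complement, we write
\begin{equation}
\rho=\begin{pmatrix}\rho_{11}&b^{\dagger}\\ b&R\end{pmatrix},\qquad
\hat\rho=\begin{pmatrix}\hat p_{1}&0\\ 0&\hat R\end{pmatrix},\qquad
G=(\hat p_{1}-\hat R)^{-1}.
\end{equation}
Here $\|b\|$, $\|R-\hat R\|$ and all $|\hat p_{k}-p_{k}|$ are at most $\varepsilon$. It follows that $\hat p_{1}-\hat R\ge\Delta/2$ and $p_{1}-R\ge\Delta/2$. The eigenvalue equation then shows that $\ket{\phi}$ is proportional to $(1,\theta)$, with $\theta=(p_{1}-R)^{-1}b$. Since $\theta-Gb=G[(\hat p_{1}-p_{1})+(R-\hat R)]\theta$, we obtain
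\begin{equation}
\|\theta\|\le\frac{2\varepsilon}{\Delta},\qquad
\|Gb-\theta\|\le\frac{8\varepsilon^{2}}{\Delta^{2}},\qquad
\Tr GRG=\sum_{k\ge2}\frac{R_{kk}}{\hat\Delta_{k}^{2}}=C+O(\varepsilon).
\label{pert}
\end{equation}

After the measurement (\ref{dyne}), the remaining modes of one photon are in the unnormalized state
\begin{equation}
|\beta|^{2}\rho_{11}\ket{\rm vac}\bra{\rm vac}
+\beta\ket{b}\bra{\rm vac}+\beta^{*}\ket{\rm vac}\bra{b}+R ,
\end{equation}
where $b$ and $R$ belong to the one-photon sector. Integrating over $\nu$, we find for the weighted operators $A_{k}=\beta^{*}a_{k}$
\begin{equation}
\langle A_{k}\rangle=b_{k},\qquad
\langle A_{l}^{\dagger}A_{k}\rangle=R_{kl},
\label{moments}
\end{equation}
while every normally ordered product with two annihilators or two creators has zero mean. This is why the scheme works: the weight $\beta^{*}$ restores the full coherence $b$, and the noise $R$ is only that of the input. The choice of detector enters through the gain alone. Indeed $\langle|\beta|^{2}\rangle=\rho_{11}\int|\beta|^{4}d\nu+1-\rho_{11}=\kappa+O(\varepsilon)$, and $B$ is a sum of $n$ conditionally independent terms with exponential tails. Therefore
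\begin{equation}
T_{k}\to\kappa\mu/\Delta_{k}^{2}\quad\text{in mean square.}
\label{Tlim}
\end{equation}

We first evaluate the error per photon. The squared distance of a vector $(x_{1},x_{\perp})$ from the line through $\ket{\phi}$ is at most $\|x_{\perp}-x_{1}\theta\|^{2}$. In second quantization this inequality becomes $K_{w}\le\sum_{k\ge2}(c_{k}-\theta_{k}c_{1})^{\dagger}(c_{k}-\theta_{k}c_{1})$. The photons are independent, so Eqs.~(\ref{out}) and (\ref{moments}) give
\begin{equation}
\langle K_{w}\rangle\le\bar M\|Gb-\theta\|^{2}
+\frac{\bar M}{n}\Tr GRG+\sum_{k\ge2}\langle(T_{k}-1)_{+}\rangle .
\label{Kw}
\end{equation}
Also $K_{w}/K\le K_{w}/M$ whenever $K\ge M$. We average (\ref{Kw}) over $\hat\rho$ using (\ref{eps}) and (\ref{pert}), and add the failure probabilities. Since $\bar M/M$ and $N/n$ are both $1+O(N^{-1/3})$, the result is
\begin{equation}
1-F_{\rm one}\le\frac{C}{N}
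+\frac1M\sum_{k\ge2}\mathbb{E}(T_{k}-1)_{+}+O(N^{-4/3}).
\label{onebound}
\end{equation}
Together with (\ref{Tlim}), this proves the second relation in (\ref{main}).

If $\kappa\mu<\Delta^{2}$ and $N$ is large, $T_{k}>1$ requires that $\varepsilon$ or $|B-\langle B\rangle|/n$ exceed a positive constant. By (\ref{eps}) and the fourth central moment of $B$, this has probability $O(N^{-2})$. The Cauchy--Schwarz inequality then gives $\mathbb{E}(T_{k}-1)_{+}=O(N^{-1})$, and Eq.~(\ref{rate}) follows from (\ref{onebound}) and (\ref{lower}). In this range the amplifier can be removed altogether, at a cost $O(N^{-2})$ in fidelity.

We turn to the joint fidelity. For a vector $z$ orthogonal to $\ket{\phi}$, let $c(z)=\sum_{k\ge1}z_{k}^{*}c_{k}$, and let $\chi(z)=\mathbb{E}\langle e^{c(z)^{\dagger}}e^{-c(z)}\rangle$ be the normally ordered characteristic function of the wrong modes. Their vacuum probability is
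\begin{equation}
\Pr[K_{w}=0]=\pi^{-(d-1)}\int_{\phi^{\perp}}\chi(z)\,e^{-\|z\|^{2}}\,dz .
\label{vac}
\end{equation}
Every state satisfies $|\chi(z)|\le e^{\|z\|^{2}/2}$, so by dominated convergence it suffices to find the limit of $\chi$ at fixed $z$. Write $z=(z_{1},z_{\perp})$, where orthogonality means $z_{1}=-\theta^{\dagger}z_{\perp}$, and put $y=\sqrt{\bar M}\,Gz_{\perp}/n$. Leave aside for the moment the last term of (\ref{out}). By (\ref{moments}), the laser pulse and the $n$ photons contribute exactly
\begin{equation}
\chi_{0}=e^{-2i\sqrt{\bar M}\,{\rm Im}\,\theta^{\dagger}z_{\perp}}
\big[1+2i\,{\rm Im}\,b^{\dagger}y-y^{\dagger}Ry\big]^{n}.
\end{equation}
As $b^{\dagger}y=O(\varepsilon N^{-1/2})$ and $y^{\dagger}Ry=O(N^{-1})$, this equals
\begin{equation}
\chi_{0}=\exp\Big[2i\sqrt{\bar M}\,{\rm Im}\,(Gb-\theta)^{\dagger}z_{\perp}
-\frac{\bar M}{n}\,z_{\perp}^{\dagger}GRG\,z_{\perp}
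+O(\varepsilon^{2}+N^{-1})\Big].
\end{equation}
The first term is $O(\sqrt N\varepsilon^{2})$, whose mean is $O(N^{-1/6})$. In the second, $GRG$ (extended by zero on $\ket{1}$) differs by $O(\varepsilon)$ from $f(\hat\rho)$. Here $f$ is a continuous function equal to $x/(p_{1}-x)^{2}$ for $x\le p_{2}+\Delta/4$ and to zero for $x\ge p_{1}-\Delta/4$. Hence $GRG\to f(\rho)$ in probability, even if the lower eigenvalues are degenerate. Since $|\chi_{0}|$ is bounded, we conclude that
\begin{equation}
\mathbb{E}\chi_{0}\to
\exp\Big[-\sum_{k\ge2}\frac{\mu p_{k}}{\Delta_{k}^{2}}\,|\langle\phi_{k}|z\rangle|^{2}\Big].
\end{equation}

At given outcomes $\beta_{j}$, the last term of (\ref{out}) supplies the further factor $\exp[-\sum_{k\ge2}(T_{k}-1)_{+}|z_{k}|^{2}]$, which lies between $0$ and $1$. By (\ref{Tlim}) and the same continuity argument, it tends in probability to $\exp[-\sum_{k\ge2}(\kappa\mu/\Delta_{k}^{2}-1)_{+}|\langle\phi_{k}|z\rangle|^{2}]$. The conditional characteristic function that it multiplies has modulus at most $\exp(\sum_{k\ge2}T_{k}|z_{k}|^{2}/2)$. This has a bounded second moment, because $\langle e^{tB/n}\rangle=\langle e^{t|\beta|^{2}/n}\rangle^{n}$ stays bounded as $n\to\infty$ for each fixed $t$. By the Cauchy--Schwarz inequality we may thus replace the factor by its limit, and
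\begin{equation}
\chi(z)\to\exp\Big[-\sum_{k\ge2}\bar n_{k}|\langle\phi_{k}|z\rangle|^{2}\Big].
\label{thermal}
\end{equation}
The wrong modes become thermal, with the mean photon numbers (\ref{nbar}). Inserting (\ref{thermal}) into (\ref{vac}) and using (\ref{poisson}) completes the proof of (\ref{main}).

At high rates the auxiliary light is indispensable. Consider any finite sequence of passive networks and destructive photon counts, with vacuum ancillas and arbitrary feed-forward. We claim that one output mode, which may be chosen according to the counts, contains $m$ of the $N$ photons with probability
\begin{equation}
P_{m}\le\frac{m!}{N^{m}}\binom{N}{m}^{2}.
\label{nolaser}
\end{equation}
By convexity we may take each photon in a pure state, and we may count all the other modes at the end. A complete record $\omega$ with $N-m$ counts then fixes one passive network. Let $u_{j}$ be its amplitude from input $j$ to the output mode, so that $\sum_{j}|u_{j}|^{2}\le1$. The amplitude of the record is
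\begin{equation}
\sqrt{m!}\sum_{|S|=N-m}D_{\omega}(S)\prod_{j\notin S}u_{j},
\end{equation}
where $D_{\omega}(S)$ is the amplitude of the same record when only the photons in $S$ are injected. In particular $\sum_{\omega}|D_{\omega}(S)|^{2}\le1$ for each $S$. Maclaurin's inequality gives $\sum_{S}\prod_{j\notin S}|u_{j}|^{2}\le\binom{N}{m}N^{-m}$. Applying the Cauchy--Schwarz inequality to the sum over $S$, and then summing over $\omega$, proves (\ref{nolaser}).

For $m=xN$, Stirling's formula turns (\ref{nolaser}) into
\begin{equation}
\ln P_{m}\le-N\big[x+x\ln x+2(1-x)\ln(1-x)\big]+O(\ln N).
\end{equation}
The bracket exceeds $0.008$ at $x=0.81$ and increases from there. Without auxiliary light, $F_{\rm all}$ is therefore exponentially small at every rate above $0.81$, even for pure inputs. By contrast, for $\xi=0.95$ and $\mu=0.9$ the homodyne version of our scheme has the optimal limit $F_{\rm all}\approx0.976$.

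The method extends to unequal preparations, considered for two qubits in Ref.~\cite{Ricci04}, and to loss. Let qubit $j$ have Bloch length $\xi_{j}$ along the common direction, and let it arrive with probability $\eta_{j}$, without any herald. We assume that these numbers are known, and that $\xi_{j}$, $1-\xi_{j}$ and $\eta_{j}$ are bounded below by a positive constant. Put
\begin{equation}
w_{j}=\frac{2\xi_{j}}{1-\xi_{j}},\qquad
Q=\sum_{j}w_{j}\eta_{j}\xi_{j}=\sum_{j}\frac{2\eta_{j}\xi_{j}^{2}}{1-\xi_{j}} .
\end{equation}
The argument of (\ref{CS}) applies with $L=\sum_{j}w_{j}X_{j}$, where $X_{j}$ vanishes on the vacuum, and now $\Tr L^{\dagger}\Omega L=Q$. Every device, including one that finds out which photons arrived, thus has an error of at least $1/(Q+4)$.

To attain this bound we use the homodyne version with the signal term of (\ref{out}) replaced by $(\sqrt{\bar M}/Q')\sum_{j}w_{j}\beta_{j}^{*}a_{2j}$. Here $Q'=Q-O(N^{2/3})$ omits the photons spent on alignment. The network is passive for large $N$ if $\limsup M\sum_{j}w_{j}^{2}/Q^{2}<1$. The alignment now estimates the average of $\eta_{j}\rho_{j}$, whose leading eigenvector is still $\ket{\phi}$ and whose gap is bounded below. Hence $s=1-|\langle1|\phi\rangle|^{2}$ satisfies $\mathbb{E}s^{r}=O(N^{-2r/3})$.

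Choose phases so that $\ket{\phi}=(\sqrt{1-s},\sqrt{s})$. A lost photon contributes nothing to the moments (\ref{moments}), which become $\eta_{j}\xi_{j}\sqrt{s(1-s)}$ and $\eta_{j}[(1-\xi_{j})/2+\xi_{j}s]$. The wrong mode $\sqrt{1-s}\,c_{2}-\sqrt{s}\,c_{1}$ then has mean amplitude $-\sqrt{\bar M}s^{3/2}$, and
\begin{equation}
\frac{\langle K_{w}\rangle}{\bar M}\le s^{3}+\frac{1+s\max_{j}w_{j}}{Q'} .
\end{equation}
For $M/N\to\mu>0$ in the stated range, it follows that $1-F_{\rm one}=1/Q+O(N^{-4/3})$. With identical channels the error is $C/(\eta N)$ to leading order, at all rates $\mu<\eta^{2}\xi^{2}$. There is thus no loss threshold. A known detector inefficiency can be included in $\eta$, by attenuating the unmeasured modes equally.

A last case of interest is that of rates above $\xi^{2}$, where the amplifier is active. For qubits and $\kappa=1$, Eq.~(\ref{main}) gives $F_{\rm all}\to2\xi^{2}/[\mu(3-\xi)]$. By (\ref{KW}), this is at least the fraction $(1+\xi)/(3-\xi)$ of the optimum. For pure inputs the scheme is consequently optimal at every rate. When $\mu>1$ it is a deterministic {\it cloning} machine for $N$ separate photons, with the optimal limiting fidelity $1/\mu$ \cite{Werner98}. A feed-forward cloner for a single photon was proposed in Ref.~\cite{Hofmann06}.

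In conclusion, the linear optical purification of two qubits can be carried over to $N$ qubits without postselection, with a yield proportional to $N$ and with asymptotically optimal fidelity. The result is theoretical, and it does not supersede the two-photon device at small $N$. It requires internal modes that can be separated and matched to a local oscillator, and a delay during the feed-forward. The purified photons leave in one pulse whose photon number fluctuates. Whether linear optics without ancillary photons can follow the optimal curve beyond the rate $\xi^{2}$ for mixed inputs remains open.

\end{document}
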